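\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Sn}{\mathcal{S}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\FAC}{\operatorname{FAC}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Factorizations by conjugacy classes of reflections]{Counting factorizations of Coxeter elements\\ by conjugacy classes of reflections}
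\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count reflection factorizations of Coxeter elements in a well-generated complex reflection group, with a separate weight for each conjugacy class of reflections in each member of a tower of parabolic subgroups. The generating function is a product of factors that count factorizations in cyclic groups. It specializes to the formulas of Chapuy--Stump, delMas--Hameister--Reiner and Chapuy--Douvropoulos. For weights invariant under conjugation, a uniform argument gives a necessary and sufficient condition for the same formula to hold between two regular elements of any reflection coset. Twisted Coxeter elements satisfy this condition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A long cycle in the symmetric group $\Sn_N$ has $N^{N-2}$ factorizations into $N-1$ transpositions, and Jackson~\cite{Jac} found a product formula for its factorizations of all lengths. Chapuy and Stump~\cite{CS} extended this formula to every irreducible well-generated complex reflection group $W$. If $W$ has rank $n$, set of reflections $\cR$ and set of reflecting hyperplanes $\cR^*$, and if $c$ is a Coxeter element, then
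\begin{equation}\label{eq:CS}
\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\,\#\{\tau_1\cdots\tau_\ell=c\}=\frac1{|W|}\Big(\ee^{t|\cR|/n}-\ee^{-t|\cR^*|/n}\Big)^n .
\end{equation}
Uniform proofs were later given by Michel~\cite{Mic1} for Weyl groups and by Douvropoulos~\cite{Dou1} in general. The latter paper also describes the shape of the series when $c$ is replaced by any regular element.

Formula~\eqref{eq:CS} has been refined in two ways, neither of which contains the other. DelMas, Hameister and Reiner~\cite{DHR} give a weight to each $W$-orbit of hyperplanes. Chapuy and Douvropoulos~\cite{CD} fix a tower of parabolic subgroups and weight a reflection by the first subgroup that contains it; see also~\cite{Mic2}. In both theorems, all reflections with the same hyperplane have the same weight. So when $W$ has reflections of order larger than two, neither theorem counts the factorizations whose factors lie in prescribed conjugacy classes, although these classes are the basic invariant of the Hurwitz action.

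\medskip

Our main result contains both refinements and separates all conjugacy classes, at every level of the tower. Let $\cC$ be the class of Coxeter elements and let $h$ be the Coxeter number; definitions are recalled in Section~\ref{sec:background}. For $\w:\cR\to\CC$, put
\[
\FAC_W(\w):=\sum_{\ell\ge0}\frac1{\ell!}\sum_{\tau_1\cdots\tau_\ell\in\cC}\w(\tau_1)\cdots\w(\tau_\ell).
\]
For a reflection $s$ of order $e$ and a function $z$ on its nontrivial powers, put
\begin{equation}\label{eq:E}
\begin{aligned}
E_s(z)&:=\sum_{\xi^e=1}\xi\,\exp\Big(\frac1e\sum_{b=1}^{e-1}\xi^{-b}z(s^b)\Big)\\
&\phantom{:}=\sum_{\ell\ge1}\frac{e^{1-\ell}}{\ell!}\sum_{\substack{1\le b_1,\dots,b_\ell<e\\ b_1+\dots+b_\ell\equiv1\bmod e}}z(s^{b_1})\cdots z(s^{b_\ell}).
\end{aligned}
\end{equation}
Thus $E_s$ counts factorizations of $s$ in the cyclic group $\langle s\rangle$. For $e=2$ it equals $\ee^{z(s)/2}-\ee^{-z(s)/2}$.

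A \emph{tower} is a chain $\{1\}=W_0\subset W_1\subset\dots\subset W_n=W$ in which $W_i$ is parabolic of rank $i$. Reflections $s_1,\dots,s_n$ are \emph{adapted} to it if $s_1\cdots s_i$ is a Coxeter element of $W_i$ for all $i$. Adapted reflections always exist (Lemma~\ref{lem:lowest}), and for a standard tower in a real group one may take the simple reflections. For a reflection $\tau\in W_i$, let $h_i(\tau)$ be the Coxeter number of the irreducible factor of $W_i$ that contains $\tau$.

\begin{theorem}\label{thm:main}
Let $W$ be an irreducible well-generated complex reflection group of rank $n$, and let $s_1,\dots,s_n$ be adapted to a tower $(W_i)$. For each $i$, let $\w_i$ be a function on the reflections of $W_i$ that is constant on $W_i$-conjugacy classes, extended by zero to $\cR$. Then
\begin{equation}\label{eq:main}
\FAC_W(\w_1+\dots+\w_n)=\frac1h\prod_{k=1}^nE_{s_k}\big(h_k\w_k+h_{k+1}\w_{k+1}+\dots+h_n\w_n\big),
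\end{equation}
where $h_i\w_i$ denotes the pointwise product.
\end{theorem}

Taking every $\w_i$ constant gives the theorem of~\cite{CD}. Taking $\w_1=\dots=\w_{n-1}=0$ gives the following statement. It reduces to the theorem of~\cite{DHR} if $\w(\tau)$ depends only on the hyperplane of $\tau$, and to~\eqref{eq:CS} if $\w$ is constant.

\begin{corollary}\label{cor:classes}
Let $c=s_1\cdots s_n$ be a shortest reflection factorization of a Coxeter element, and let $e_k$ be the order of $s_k$. For every class function $\w$ on $\cR$,
\[
\sum_{\ell\ge0}\frac1{\ell!}\sum_{\tau_1\cdots\tau_\ell=c}\w(\tau_1)\cdots\w(\tau_\ell)=\frac1{|W|}\prod_{k=1}^nE_{s_k}(h\w).
\]
Equivalently, given conjugacy classes $K_1,\dots,K_\ell$ of reflections, the number of factorizations $c=\tau_1\cdots\tau_\ell$ with $\tau_i\in K_i$ is
\[
\frac{e_1\cdots e_n}{|W|}\sum_f\ \prod_{i=1}^\ell\frac h{e_{f(i)}}.
\]
The sum is over the maps $f:\{1,\dots,\ell\}\to\{1,\dots,n\}$ such that each $K_i$ contains a power $s_{f(i)}^{b_i}$ and $\sum_{f(i)=k}b_i\equiv1\bmod e_k$ for all $k$.
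\end{corollary}

For instance, a Coxeter element of $G_4$ has $\frac9{24}\cdot2\cdot2^3=6$ factorizations into three reflections with determinants $\omega,\omega^2,\omega^2$ in this order, where $\omega=\ee^{2\pi i/3}$.

For weights invariant under conjugation, we can drop the assumptions that $W$ is well-generated and that the product is a Coxeter element. Let $W\subset\GL(V)$ be any complex reflection group. Let $g,g'\in\GL(V)$ have finite order, normalize $W$, and satisfy $Wg=Wg'$. Define $\FAC_{g,g'}(\w)$ like $\FAC_W(\w)$, but with the sum over the tuples of reflections such that
\begin{equation}\label{eq:pair}
g=\tau_1\cdots\tau_\ell\,g''\quad\text{for some $W$-conjugate $g''$ of $g'$.}
\end{equation}
For an orbit $\cO$ of $\langle W,g\rangle$ on $\cR^*$, let $s_\cO$ be the distinguished reflection of a hyperplane in $\cO$, and let $e_\cO$ be its order.

\begin{theorem}\label{thm:regular}
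Suppose that $g$ is $\ee^{2\pi i\theta}$-regular and $g'$ is $\ee^{2\pi i\theta'}$-regular, with $\theta>\theta'$. Put $d=1/(\theta-\theta')$, $n_\cO=e_\cO|\cO|/d$ and $m=(|\cR|+|\cR^*|)/d$. Then the $n_\cO$ are integers, and the least length $\ell$ in~\eqref{eq:pair} is at most $m$. It equals $m$ if and only if
\begin{equation}\label{eq:regular}
\FAC_{g,g'}(\w)=\frac1{|C_W(g')|}\prod_\cO E_{s_\cO}(d\w)^{n_\cO}
\end{equation}
for all weights $\w$ invariant under conjugation by $\langle W,g\rangle$.
\end{theorem}

When the least length is smaller than $m$, the series is still an integer polynomial, of known degrees, in explicit exponential sums (Proposition~\ref{prop:poly}). For $g'=1$ and weights depending only on hyperplanes, the results of this kind are due to Douvropoulos~\cite{Dou1}. A case with $g'\neq1$ is the following twisted form of~\eqref{eq:CS}.

\begin{corollary}\label{cor:twisted}
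Let $\phi$ be a diagram automorphism of an irreducible Weyl group $W$, and let $s_1,\dots,s_r$ represent its orbits on the simple reflections. Put $c=s_1\cdots s_r\phi$ and $h_\phi=2|\cR|/r$. For the constant weight $t$,
\[
\FAC_{c,\phi}(t)=\frac1{|C_W(\phi)|}\Big(\ee^{th_\phi/2}-\ee^{-th_\phi/2}\Big)^r .
\]
\end{corollary}

\begin{remark}
Lewis and Reiner conjectured that the multiset of conjugacy classes of the factors determines the Hurwitz orbit of a factorization of $c$. They proved this for real groups~\cite{LR}, and Lewis proved it for the infinite families~\cite{Lew}. Wherever it holds, Corollary~\ref{cor:classes} gives the size of every orbit, after multiplying by the number of orderings of the multiset. Note also that our Coxeter elements are $\ee^{2\pi i/h}$-regular, whereas \cite{CS} allows any primitive $h$-th root of unity. Corollary~\ref{cor:classes} holds for this wider notion as well, since the different classes are exchanged by automorphisms of $W$ that preserve $\cR$, see~\cite{RRS}.
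\end{remark}

\begin{remark}
Chapuy and Douvropoulos observed that their formula fails for arbitrary weights, and obtained finer formulas for particular groups such as $B_n$. In Theorem~\ref{thm:main}, parabolic subgroups cannot be replaced by arbitrary reflection subgroups. Indeed, $D_4$ maps onto $\Sn_3$, and the four reflections above a transposition generate a subgroup $A_1^4$. Give these the weight $\alpha$, and the other eight the weight $\beta$. The $162$ shortest factorizations of $c$ map to the $27$ factorizations of a $3$-cycle into four transpositions. The fibres all have size $6$, because the map commutes with Hurwitz moves and the target is one orbit~\cite{LR}. The weighted count in $\Sn_3$ is $\frac13((\alpha+2\beta)^4-(\alpha-\beta)^4)$. So the lowest term of $\FAC_W$ is not a product of real linear forms, as it would be in a formula like~\eqref{eq:main}.
\end{remark}

\begin{remark}
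The proofs of Theorem~\ref{thm:regular} and of both corollaries are uniform, given the freeness theorem for Hecke algebras. They rest on an idea from~\cite{Dou1}, the comparison of a degree with an order of vanishing, which we apply to a symmetric polynomial in all the Hecke parameters. Our proof of Theorem~\ref{thm:main} is uniform for real groups, but we do not have a uniform proof for the others. There we use the classification and take the theorem of~\cite{CD} as an input. No new computer calculation is needed.
\end{remark}

Section~\ref{sec:background} collects the results that we quote. Section~\ref{sec:invariant} proves Theorem~\ref{thm:regular} and the two corollaries. Section~\ref{sec:approach} reduces Theorem~\ref{thm:main} to a statement about restricting a class function to a parabolic subgroup. Section~\ref{sec:families} treats the real groups and the infinite families, and Section~\ref{sec:exceptional} treats the remaining exceptional groups.

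\section{Background on complex reflection groups}\label{sec:background}

Our general references are \cite{LT} and \cite{Bes}. Let $W\subset\GL(V)$ be a finite group generated by reflections, and fix an invariant Hermitian form. The pointwise stabilizer of $H\in\cR^*$ is cyclic of some order $e_H$. It is generated by the \emph{distinguished} reflection $s_H$, of determinant $\ee^{2\pi i/e_H}$. Hence $\sum_He_H=|\cR|+|\cR^*|$. Let $V^{\rm reg}$ be the complement of the hyperplanes. An element normalizing $W$ is \emph{$\zeta$-regular} if it has a $\zeta$-eigenvector in $V^{\rm reg}$.

An irreducible group of rank $n$ is \emph{well-generated} if $n$ reflections generate it. Its \emph{Coxeter number} is $h=(|\cR|+|\cR^*|)/n$, and $\sum_{\tau\in\cR}(1-\tau)$ acts on $V$ as the scalar $h$. Its \emph{Coxeter elements} are the $\ee^{2\pi i/h}$-regular elements. They form one conjugacy class, have centralizers of order $h$, and fix no nonzero vector. For a product of such groups, a Coxeter element is a product of Coxeter elements of the factors. We then write $h_W(H)$, or $h_W(\tau)$, for the Coxeter number of the factor to which $H$, or $\tau$, belongs.

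A \emph{parabolic subgroup} is the pointwise stabilizer of a subspace. If $W$ is well-generated, its parabolic subgroups are products of irreducible well-generated groups. We use the following two theorems, in which $W$ is irreducible and well-generated of rank $n$.

\begin{theorem}[{Bessis \cite[Lemma~7.4 and Theorem~7.20]{Bes}}]\label{thm:bessis}
If a product of $n$ reflections $\tau_1\cdots\tau_n$ lies in $\cC$, then each $\tau_i\cdots\tau_n$ is a Coxeter element of the pointwise stabilizer of its fixed space.
\end{theorem}

\begin{theorem}[{Chapuy--Douvropoulos \cite[Theorem~1]{CD}}]\label{thm:CD}
Let $(W_i)$ be a tower, and let $\w$ be constant on the reflections of $W_i\setminus W_{i-1}$ for each $i$. Let $\Lambda_1,\dots,\Lambda_n$ be the eigenvalues of $\sum_\tau\w(\tau)(1-\tau)$ on $V$. Then
\[
\FAC_W(\w)=\frac1h\exp\Big(\sum_{\tau\in\cR}\w(\tau)\Big)\prod_{k=1}^n\big(1-\ee^{-\Lambda_k}\big).
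\]
\end{theorem}

\subsection{The classification and the parabolic subgroups}

Let $G(r,1,n)$ be the group of monomial $n\times n$ matrices whose nonzero entries are $r$-th roots of unity. Let $G(r,r,n)$ be the subgroup in which these entries have product $1$. The irreducible well-generated groups that are not real belong to these two families with $r\ge3$, or are exceptional of rank two, or are listed in Table~\ref{tab:parabolic}, or are $G_{33}$ or $G_{34}$. The parabolic subgroups of rank two in $G_{33}$ and $G_{34}$ have type $A_1^2$ or $A_2$. For the lists of parabolic subgroups see \cite[Appendix~C]{OT}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|l}
$W$&rank&types of maximal parabolic subgroups\\\hline
$G_{24}$&3&$A_2$, $B_2$\\
$G_{27}$&3&$A_2$, $B_2$, $I_2(5)$\\
$G_{29}$&4&$A_1\times A_2$, $A_3$, $B_3$, $G(4,4,3)$\\\hline
$G_{25}$&3&$C_3\times C_3$, $G_4$\\
$G_{26}$&3&$C_2\times C_3$, $G_4$, $G(3,1,2)$\\
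$G_{32}$&4&$C_3\times G_4$, $G_{25}$
\end{tabular}
\medskip
\caption{The non-real well-generated exceptional groups of ranks three and four. Here $C_e$ is cyclic of order $e$.}\label{tab:parabolic}
\end{table}

In $G_{24}$, $G_{27}$ and $G_{29}$, the reflections have order two and are all conjugate. The groups $G_{25}$, $G_{26}$ and $G_{32}$ are Shephard groups, with diagrams of type $A_3$, $B_3$ and $A_4$. Their generators have order three and are conjugate, except for one generator of order two in $G_{26}$. As in a real group, each of their maximal parabolic subgroups is conjugate to the subgroup generated by all generators but one.

\subsection{Braid groups and Hecke algebras}\label{sec:hecke}

Let $G\subset\GL(V)$ be a finite group containing $W$ as a normal subgroup, and let $\cO$ run over its orbits on $\cR^*$. Outside Section~\ref{sec:invariant} we take $G=W$.

Fix $x_0\in V^{\rm reg}$. Let $B_G$ be the group of pairs $(\gamma,f)$, where $f\in G$ and $\gamma$ is a homotopy class of paths in $V^{\rm reg}$ from $x_0$ to $fx_0$. The product is $(\gamma,f)(\gamma',f')=(\gamma\cdot f\gamma',ff')$. The pairs with $f\in W$ form the \emph{braid group} $B$, which is generated by certain lifts of the $s_H$, the \emph{braid reflections}~\cite{BMR}. The \emph{Hecke algebra} $\cH$ is the quotient of the group algebra of $B$ over $\ZZ[a_{\cO,b},a_{\cO,e_\cO}^{-1}]$ by the relations
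\[
\sigma^{e}=a_{\cO,1}\sigma^{e-1}+a_{\cO,2}\sigma^{e-2}+\dots+a_{\cO,e}\qquad(e=e_\cO),
\]
where $\sigma$ is a braid reflection around a hyperplane in $\cO$. Conjugation by $B_G$ preserves these relations. The \emph{freeness theorem} states that $\cH$ is a free module of rank $|W|$; see \cite{Eti,Tsu} and the references there.

Let $z=(z_{\cO,b})_{0\le b<e_\cO}$ be a tuple of complex numbers. We identify a $G$-invariant function $z$ on $\cR$ with the tuple given by $z_{\cO,b}=z(s_\cO^b)$ for $b\geq1$ and $z_{\cO,0}=0$. For $H\in\cO$, $e=e_\cO$, $\zeta=\ee^{2\pi i/e}$ and $0\le j<e$, put
\[
Z_H=\sum_{b=0}^{e-1}z_{\cO,b}\,s_H^{-b},\qquad Z=\sum_{H\in\cR^*}Z_H,\qquad u_{\cO,j}=\zeta^j\exp\Big(\frac1e\sum_{b=0}^{e-1}\zeta^{-bj}z_{\cO,b}\Big).
\]
Then $Z$ is central in $\CC G$, and the $u_{\cO,j}$ are the eigenvalues of $s_H\exp(Z_H/e)$. They are local coordinates near $z=0$. Let $a_{\cO,b}(z)$ be $(-1)^{b-1}$ times the $b$-th elementary symmetric function of $u_{\cO,0},\dots,u_{\cO,e-1}$, and let $\cH_z$ be the corresponding specialization of $\cH$ over $\CC$. Expanding the Hecke relation for $s_H\exp(Z_H/e)$ to first order gives, for a $G$-invariant function $z$ on $\cR$,
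\begin{equation}\label{eq:a}
a_{\cO,b}(z)=z_{\cO,b}+O(z^2)\quad(1\le b<e).
\end{equation}
For such $z$, the definitions also give $a_{\cO,e}(z)=1$ and $a_{\cO,1}(z)=E_{s_\cO}(z)$.

Choose a linear form $\alpha_H$ with kernel $H$. The form $\Omega=\frac1{2\pi i}\sum_HZ_H\,d\alpha_H/\alpha_H$ is integrable and $G$-equivariant. Let $Y_\gamma\in\CC W$ be the final value of the solution of $dY=Y\Omega$ along $\gamma$ with initial value $1$. Then $\rho(\gamma,f)=Y_\gamma f$ defines a homomorphism $\rho:B_G\to(\CC G)^\times$. For small $z$ it induces a homomorphism $\cH_z\to\CC W$, see \cite[Section~4]{BMR}. This map is onto for $z=0$, hence for small $z$, and by freeness it is then an isomorphism.

Suppose that $g\in G$ has an eigenvector $v\in V^{\rm reg}$ with eigenvalue $\ee^{2\pi i\theta}$. The arc $t\mapsto\ee^{2\pi i\theta t}v$, $0\le t\le1$, joined to the base point, defines a lift $\beta\in B_G$ of $g$. On this arc $\Omega=\theta Z\,dt$, so
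\begin{equation}\label{eq:arc}
\rho(\beta)=p\,\exp(\theta Z)\,g\,p^{-1}\qquad\text{for some }p\in(\CC W)^\times .
\end{equation}
This is a form of the Brou\'e--Michel formula for roots of the full twist~\cite{BMi}. For a Coxeter element and $\theta=1/h$ we call the lift $\delta$. For a reducible group, $\delta$ is the product of these lifts over the factors.

If $W$ is real or a Shephard group, then $B$ is the Artin group of its diagram, and the Artin generators are braid reflections \cite{OS,BMR}. Their product, in any order, is conjugate to $\delta$. Indeed, in the irreducible case both are $h$-th roots of the full twist, and all such roots are conjugate \cite[Theorem~12.4]{Bes}.

\section{Direct proof for weights invariant under conjugation}\label{sec:invariant}

We keep the hypotheses of Theorem~\ref{thm:regular} and take $G=\langle W,g\rangle$. For an irreducible character $\chi$ of $W$, let $m_{\chi,\cO,j}$ be the multiplicity of $\zeta^j$ as an eigenvalue of $s_H$ in $\chi$, averaged over $H\in\cO$. Taking the trace of $Z$ shows that $\exp(Z/d)$ acts in $\chi$ by the scalar
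\begin{equation}\label{eq:monomial}
\prod_\cO\prod_{j=0}^{e_\cO-1}\big(\zeta^{-j}u_{\cO,j}\big)^{n_\cO m_{\chi,\cO,j}/\chi(1)} .
\end{equation}
This monomial has non-negative exponents, and has degree $n_\cO$ in the variables attached to $\cO$.

\begin{proposition}\label{prop:poly}
There is a polynomial $P\in\ZZ[a_{\cO,b}]$ such that, for all $z$,
\begin{equation}\label{eq:poly}
\Tr_{\CC W}\big(y\mapsto\exp(Z/d)\,g\,y\,g'^{-1}\big)=P(a(z)).
\end{equation}
If $a_{\cO,b}$ is given degree $b$, then $P$ is homogeneous of degree $n_\cO$ in the variables attached to each $\cO$. The $n_\cO$ are integers, and $\prod_\cO a_{\cO,1}^{n_\cO}$ has coefficient $1$ in $P$.
\end{proposition}

\begin{proof}
Let $\beta$ and $\beta'$ be the lifts of $g$ and $g'$ used in~\eqref{eq:arc}. Since $\beta\beta'^{-1}\in B$, the map $y\mapsto\beta y\beta'^{-1}=(\beta y\beta^{-1})(\beta\beta'^{-1})$ is an endomorphism of the free module $\cH$. Let $P\in\ZZ[a_{\cO,b},a_{\cO,e_\cO}^{-1}]$ be its trace. For small $z$, the isomorphism $\rho$ turns this endomorphism into $y\mapsto\rho(\beta)y\rho(\beta')^{-1}$. By~\eqref{eq:arc}, the latter is conjugate to the map in~\eqref{eq:poly}, through a map of the form $y\mapsto pyp'^{-1}$. So \eqref{eq:poly} holds for small $z$, and then for all $z$ because both sides are entire.

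The map $y\mapsto gyg'^{-1}$ permutes the blocks of $\CC W$, and $\exp(Z/d)$ is a scalar on each block. Hence the trace is a linear combination of the monomials~\eqref{eq:monomial}. On the other hand, $P$ is a Laurent polynomial in the $u_{\cO,j}$, symmetric in the variables attached to each $\cO$. Distinct monomials are linearly independent, so $P$ has no negative exponents and has degree $n_\cO$ in these variables. It is therefore a polynomial in the $a_{\cO,b}$, homogeneous as claimed.

Only the trivial character contributes to $\prod_\cO u_{\cO,0}^{n_\cO}$, and it contributes the coefficient $1$. In particular the $n_\cO$ are integers. Among the monomials in the $a_{\cO,b}$, only $\prod_\cO a_{\cO,1}^{n_\cO}$ contains this term, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Take $z=d\w$, so that $Z/d=\sum_\tau\w(\tau)\tau^{-1}$. The coefficient of $y\in W$ in $\tau_\ell^{-1}\cdots\tau_1^{-1}gyg'^{-1}$ is $1$ if $g=\tau_1\cdots\tau_\ell\,yg'y^{-1}$, and $0$ otherwise. Thus~\eqref{eq:poly} reads
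\[
|C_W(g')|\,\FAC_{g,g'}(\w)=P(a(d\w)).
\]
The left side has non-negative coefficients, so its order of vanishing at $\w=0$ is the least length in~\eqref{eq:pair}.

On the right side $a_{\cO,e_\cO}=1$, and by homogeneity this substitution does not merge distinct monomials of $P$. By~\eqref{eq:a}, the other $a_{\cO,b}$ are local coordinates vanishing at $\w=0$. So the order of vanishing is the least number of factors $a_{\cO,b}$ with $b<e_\cO$ in a monomial of $P$. The monomial $\prod a_{\cO,1}^{n_\cO}$ occurs in $P$ and has $\sum n_\cO=m$ such factors. Any other monomial of the same degrees involves some $a_{\cO,b}$ with $b\ge2$, and so has fewer. Hence the least length is at most $m$, with equality exactly when $P=\prod a_{\cO,1}^{n_\cO}$. This is~\eqref{eq:regular}.
\end{proof}

The condition in the theorem holds whenever
\begin{equation}\label{eq:criterion}
\text{$g'$ has an eigenvalue of multiplicity $m$ that is not an eigenvalue of $g$.}
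\end{equation}
Indeed, in~\eqref{eq:pair} the product $\tau_1\cdots\tau_\ell$ fixes a subspace of codimension at most $\ell$. This subspace meets the corresponding eigenspace of $g''$ only in $0$, so $\ell\ge m$.

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Take $g=c$, $g'=1$, $\theta=1/h$ and $\theta'=0$. Then $d=h$ and $m=n$, and \eqref{eq:criterion} holds for the eigenvalue $1$. The lowest term of~\eqref{eq:regular} is a multiple of $\prod_\cO\w(s_\cO)^{n_\cO}$. Therefore
\begin{equation}\label{eq:content}
\parbox{0.8\textwidth}{every shortest factorization of $c$ consists of distinguished reflections, and $n_\cO$ of them have their hyperplane in $\cO$.}
\end{equation}
This turns~\eqref{eq:regular} into the first formula. Hurwitz moves show that the number of factorizations with $\tau_i\in K_i$ does not depend on the order of the $K_i$. It is thus the derivative $\partial^\ell/\partial\w(K_1)\cdots\partial\w(K_\ell)$ of the series at $\w=0$. The second formula now follows from the second expression in~\eqref{eq:E}.
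\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:twisted}]
The fixed space of $\phi$ has dimension $r$ and meets the open fundamental chamber. By \cite[Section~7]{Spr}, the element $c$ is $\ee^{2\pi i/h_\phi}$-regular and fixes no nonzero vector. So Theorem~\ref{thm:regular} applies with $d=h_\phi$ and $m=r$, and \eqref{eq:criterion} holds.
\end{proof}

\begin{remark}
Theorem~\ref{thm:regular} also gives product formulas inside $W$ that do not involve Coxeter elements. In type $E_8$, let $g$ and $g'$ be regular of orders $20$ and $3$, with $\theta=7/20$ and $\theta'=1/3$. Then $d=60$ and $m=4$. Condition~\eqref{eq:criterion} holds for the eigenvalue $\ee^{2\pi i/3}$, and $\FAC_{g,g'}(t)=(\ee^{30t}-\ee^{-30t})^4/155520$.
\end{remark}

\section{A representation theoretic approach to the main theorem}\label{sec:approach}

From now on $G=W$ is a product of irreducible well-generated groups, with Coxeter element $c$. Put $A=\sum_HZ_H/h_W(H)$ and $n_\cO=e_\cO|\cO|/h_W(\cO)$. For $g\in W$ define
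\begin{equation}\label{eq:Phi}
\Phi_W(z;g):=\sum_\chi\chi\big(c\exp A\big)\,\chi(g^{-1})=\Tr_{\CC W}\big(y\mapsto\exp(A)\,c\,y\,g^{-1}\big),
\end{equation}
where $\chi$ runs over the irreducible characters. We extend $\Phi_W(z;\cdot)$ linearly to $\CC W$. It is multiplicative over the factors of $W$, and $\chi(c\exp A)$ is $\chi(c)$ times the monomial~\eqref{eq:monomial}. For a class function $z$ on $\cR$, expanding the trace gives
\begin{equation}\label{eq:comb}
\Phi_W(z;g)=|C_W(c)|\sum_{\ell\ge0}\frac1{\ell!}\sum_{\tau_1\cdots\tau_\ell g\in\cC}\ \prod_{i=1}^\ell\frac{z(\tau_i)}{h_W(\tau_i)} .
\end{equation}
By Section~\ref{sec:invariant}, we have $\Phi_W(z;1)=\prod_\cO a_{\cO,1}^{n_\cO}$.

Let $W'$ be a parabolic subgroup. A tuple $z$ for $W$ gives one for $W'$, since each $W'$-orbit of hyperplanes lies in a $W$-orbit. For $g\in W'$ put
\[
Q(z):=\frac{\Phi_W(z;1)}{\Phi_{W'}(z;1)},\qquad D(z;g):=\Phi_W(z;g)-Q(z)\,\Phi_{W'}(z;g).
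\]
Thus $D=0$ exactly when the restriction of $\Phi_W$ to $W'$ is proportional to $\Phi_{W'}$. This property is transitive and is preserved by products. Both terms of $D$ are homogeneous of degree $n_\cO$ in the $u_{\cO,j}$, and $z_{\cO,0}$ only rescales these variables. So, in studying the vanishing of $D$, we may assume that $z$ is a class function on $\cR$.

We first determine the lowest term of $D$. The number in part (a) is equivalent to the count of primitive factorizations in~\cite{Dou2}. We also need that no other element contributes, even one whose reflection length exceeds the codimension of its fixed space.

\begin{lemma}[\bf The lowest term]\label{lem:lowest}
Let $W$ be irreducible, and let $W'$ be parabolic of rank $n-k$ with Coxeter element $c'$. For $g\in W'$, let $\lambda(g)$ be the number of $k$-tuples of reflections with $\tau_1\cdots\tau_kg\in\cC$.
\begin{enumerate}
\item[(a)] We have $\lambda(g)=k!\,h^{k-1}|C_{W'}(c')|$ if $g$ is a Coxeter element of $W'$, and $\lambda(g)=0$ otherwise. In particular, every tower has adapted reflections.
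\item[(b)] The function $Q$ is a product of $k$ factors $a_{\cO,1}$, and $D(z;g)$ vanishes to order greater than $k$ at $z=0$.
\item[(c)] For the constant function $z=ht$,
\[
\sum_{g\in W'}\Phi_W(ht;g)=|W'|\,\ee^{t|\cR|}(1-\ee^{-ht})^k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cR'$ be the set of reflections of $W'$, and let $f_g(t')$ be the coefficient of $g$ in $\exp(t'\sum_{\tau\in\cR'}\tau)$. Let $h'_1,\dots,h'_{n-k}$ be the Coxeter numbers of the factors of $W'$, each repeated according to its rank. Apply Theorem~\ref{thm:CD} to a tower through $W'$, with weight $t+t'$ on $\cR'$ and $t$ elsewhere. By~\eqref{eq:comb} we get
\begin{equation}\label{eq:twostep}
\sum_{g\in W'}\Phi_W(ht;g)f_g(t')=\ee^{t|\cR|+t'|\cR'|}(1-\ee^{-ht})^k\prod_{i=1}^{n-k}\big(1-\ee^{-ht-h_i't'}\big).
\end{equation}
As $t'\to+\infty$, the trivial character of $W'$ dominates, and $\ee^{-t'|\cR'|}f_g(t')\to1/|W'|$. This proves (c).

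An element $g\in W'$ fixes a space of dimension at least $k$, and Coxeter elements fix no nonzero vector. Hence $\Phi_W(ht;g)=h\lambda(g)t^k/k!+O(t^{k+1})$. If $\lambda(g)>0$, then the fixed space of $g$ is exactly that of $W'$. The coefficient of $t^k$ in (c) gives
\[
\sum_{g\in W'}\lambda(g)=k!\,h^{k-1}|W'|.
\]
Now take the coefficient of $t^kt'^{\,n-k}$ in~\eqref{eq:twostep}. An element $g$ contributes only if $\lambda(g)>0$ and $g$ is a product of $n-k$ reflections. By Theorem~\ref{thm:bessis}, it is then a Coxeter element of $W'$. For these elements, the coefficient of $t'^{\,n-k}$ in $f_g$ is $\prod h_i'/|W'|$, by~\eqref{eq:CS}. So the sum of $\lambda(g)$ over the Coxeter elements of $W'$ is already $k!\,h^{k-1}|W'|$. Since $\lambda$ is a non-negative class function on $W'$, the formula in (a) follows. With $k=1$, it produces adapted reflections one at a time, since $W_{i-1}$ and $W_i$ differ in just one irreducible factor of $W_i$.

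A tuple counted by $\lambda(c')$, followed by a shortest factorization of $c'$, is a shortest factorization of a Coxeter element of $W$. Applying~\eqref{eq:content} to $W$ and to $W'$, we see that the $\tau_i$ are distinguished and that $Q=\prod_{i=1}^kE_{\tau_i}(z)$ for every such tuple. By~\eqref{eq:comb} and (a), the series $\Phi_W(z;g)$ has no term of degree less than $k$. Its term of degree $k$ is $|C_{W'}(c')|\prod_iz(\tau_i)$ if $g$ is a Coxeter element of $W'$, and is zero otherwise. The same holds for $Q(z)\Phi_{W'}(z;g)$, which proves (b).
\end{proof}

The next proposition is proved in Sections~\ref{sec:families} and~\ref{sec:exceptional}. For symmetric groups it amounts to the formula for one-part double Hurwitz numbers in~\cite{GJV}. With one parameter, related compatibilities with parabolic restriction underlie \cite{CD} and~\cite{Mic2}.

\begin{proposition}\label{prop:res}
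Let $W$ be irreducible and well-generated, other than $G_{33}$ and $G_{34}$, and let $W'$ be a maximal parabolic subgroup. Then $D=0$, except possibly when $(W,W')=(G_{29},G(4,4,3))$. In that case $D(z;g)+D(z;g^{-1})=0$ for all $g\in W'$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $W\ne G_{33},G_{34}$]
The element $X_i=\sum_\tau\w_i(\tau)\tau$ is central in $\CC W_i$, so the $X_i$ commute. Put $x_i=\exp(X_1+\dots+X_i)\in\CC W_i$, with $x_0=1$. Put $z^{(i)}=h_i\w_i+\dots+h_n\w_n$, a class function on the reflections of $W_i$. By~\eqref{eq:comb},
\begin{align*}
h\,\FAC_W(\w_1+\dots+\w_n)&=\Phi_{W_n}(z^{(n)};x_{n-1}),\\
\Phi_{W_i}(z^{(i+1)};x_i)&=\Phi_{W_i}(z^{(i)};x_{i-1})\qquad(1\le i<n).
\end{align*}
By~\eqref{eq:content}, the factor $Q$ of the pair $(W_i,W_{i-1})$ is $E_{s_i}$. For $i<n$, no factor of $W_i$ is $G_{29}$, $G_{33}$ or $G_{34}$. Proposition~\ref{prop:res} therefore gives, for $1\le i\le n$,
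\[
\Phi_{W_i}(z^{(i)};x_{i-1})=E_{s_i}(z^{(i)})\,\Phi_{W_{i-1}}(z^{(i)};x_{i-1}).
\]
This includes the excluded pair in $G_{29}$. There all reflections are involutions, so $g$ and $g^{-1}$ have the same coefficient in $x_{n-1}$, and $D(z;x_{n-1})=0$. Since $\Phi_{W_0}=1$, combining the displayed identities yields~\eqref{eq:main}.
\end{proof}

We will use a reformulation of the equation $D=0$ in the Hecke algebra. For small $z$, the irreducible characters of $\cH_z$ are the $\chi_z=\chi\circ\rho$. By~\eqref{eq:arc} we have $\chi_z(\delta)=\chi(c\exp A)$, and hence
\begin{equation}\label{eq:bimodule}
\Tr_{\cH_z}(y\mapsto\delta yx)=\sum_\chi\chi(c\exp A)\,\chi_z(x)\qquad(x\in\cH_z).
\end{equation}
The braid group of $W'$ embeds in $B$, with braid reflections going to braid reflections \cite[Section~2]{BMR}. This gives a map $\cH'_z\to\cH_z$ from the Hecke algebra of $W'$. Multiplicities are locally constant in $z$, so $\chi_z$ decomposes on $\cH'_z$ as $\chi$ does on $W'$. Consequently, for any scalars $\alpha_\chi$ and $\beta_\psi$, where $\psi$ runs over the irreducible characters of $W'$,
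\begin{equation}\label{eq:transfer}
\sum\alpha_\chi\chi_z=\sum\beta_\psi\psi_z\ \text{ on }\cH'_z\quad\Longleftrightarrow\quad\sum\alpha_\chi\chi=\sum\beta_\psi\psi\ \text{ on }W'.
\end{equation}
Let $\delta'$ be the analogue of $\delta$ for $W'$. Then $D=0$ as soon as, for small $z$, the function~\eqref{eq:bimodule} on $\cH'_z$ is proportional to $x\mapsto\Tr_{\cH'_z}(y\mapsto\delta'yx)$.

\section{Proof of the main theorem for the real groups and the infinite families}\label{sec:families}

\subsection{The proof for real reflection groups}

Every parabolic subgroup of a real group is conjugate to a standard one. By the discussion above and the end of Section~\ref{sec:hecke}, Proposition~\ref{prop:res} for real groups follows from the next lemma. Traces of this kind were studied by Lusztig~\cite{Lus}.

\begin{lemma}[\bf The trace of a Coxeter word]\label{lem:real}
Let $\cH$ be the Iwahori--Hecke algebra of a finite Coxeter system $(W,S)$, with relations $T_s^2=a_sT_s+a'_s$ whose coefficients agree on conjugate generators. Let $I\subset S$, and let $T_S$ be the product of the $T_s$, $s\in S$, in some order. There is a product $T_I$ of the $T_s$, $s\in I$, in some order, such that for all $x$ in the subalgebra $\cH_I$,
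\[
\Tr_\cH(y\mapsto T_Syx)=\prod_{s\in S\setminus I}a_s\cdot\Tr_{\cH_I}(y\mapsto T_Iyx).
\]
\end{lemma}

\begin{proof}
Write $\cH=\bigoplus_vT_v\cH_I$, where $v$ runs over the shortest representatives of the cosets $vW_I$. Right multiplication by $x$ preserves the summands. By Deodhar's lemma \cite[Lemma~2.1.2]{GP}, one of the following holds for each $s\in S$:
\begin{enumerate}
\item[(i)] $sv$ is a longer representative, and $T_sT_v=T_{sv}$;
\item[(ii)] $sv$ is a shorter representative, and $T_sT_v=a_sT_v+a'_sT_{sv}$;
\item[(iii)] $sv=vs'$ with $s'\in I$, and $T_sT_v=T_vT_{s'}$.
\end{enumerate}
Apply the factors of $T_S$ to $T_v\cH_I$ one at a time. In each resulting term, each letter either leaves the current coset in place or moves it. Only the terms that end at $vW_I$ contribute to the trace.

Suppose that such a term involves a move. The product of the moving letters stabilizes $vW_I$, so it fixes pointwise the fixed space $X$ of $vW_Iv^{-1}$. These letters have linearly independent roots, so each of them fixes $X$ pointwise. Each then lies in $vW_Iv^{-1}$, and none can move $vW_I$. This contradicts the existence of a first move.

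Hence no letter moves the coset, and every $s\in S$ is of type (ii) or (iii) for $v$. Let $w_0$ and $w_I$ be the longest elements of $W$ and $W_I$. Every $s\in S$ is then a left descent of $vw_I$, so $v=w_0w_I$. For this $v$, the letters in $w_0Iw_0$ have type (iii) and contribute the factors of $T_I$. Every other letter has type (ii) and contributes $a_s$. Conjugation by $w_0$ preserves $S$ and the parameters, and the formula follows.
\end{proof}

\subsection{The proof for the group $G(r,1,n)$}

For a monomial matrix $g$, let $|g|$ be the underlying permutation matrix and let $p(g)$ be the product of its nonzero entries. Let $z_*$ be the value of $z$ on the non-diagonal reflections, and put
\[
q=\ee^{z_*/2},\qquad E=q-q^{-1},\qquad\Delta(g)=\det\big(q-q^{-1}|g|\big).
\]
Let $\mathfrak h^n_k$ be the character of $\Sn_n$ indexed by the hook $[n-k,1^k]$. It is the $k$-th exterior power of the reflection representation, so
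\begin{equation}\label{eq:hooks}
\sum_{k=0}^{n-1}(-1)^kq^{n-1-2k}\,\mathfrak h^n_k(|g|)=\Delta(g)/E .
\end{equation}

We have $h=rn$, and $c$ is an $n$-cycle with $p(c)=\zeta=\ee^{2\pi i/r}$. By \cite[Section~5.3]{CS}, the characters not vanishing at $c$ are $\chi(g)=p(g)^j\,\mathfrak h^n_k(|g|)$, for $0\le j<r$ and $0\le k<n$. They satisfy $\chi(c)=(-1)^k\zeta^j$, and the sum of the non-diagonal reflections acts by $h(n-1-2k)/2$. Hence $\chi(c\exp A)=(-1)^kq^{n-1-2k}u_j$, where the $u_j$ are the parameters of the coordinate hyperplanes. With~\eqref{eq:hooks} we obtain
\[
\Phi_{G(r,1,n)}(z;g)=\frac{\Delta(g)}E\sum_{j=0}^{r-1}u_j\,p(g)^{-j}.
\]
The same computation with $r=1$ gives $\Phi_{\Sn_n}(z;g)=\Delta(g)/E$.

A maximal parabolic subgroup is conjugate to $G(r,1,n')\times\Sn_{n-n'}$ with $0\le n'<n$. The functions $\Delta$ and $p$ are multiplicative on block-diagonal matrices, and $p=1$ on the second factor. So the restriction of $\Phi_W$ is $E\,\Phi_{W'}$ if $n'\ge1$, and $(\sum_ju_j)\Phi_{W'}$ if $n'=0$. Thus $D=0$.

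\subsection{The proof for the group $G(r,r,n)$ with $r\ge3$}

We keep the notation above and take $z=z_*$ constant. Now $h=r(n-1)$. The element $c$ consists of an $(n-1)$-cycle together with a diagonal entry $\kappa=\ee^{-2\pi i/r}$. Let $\nu(g)$ be the number of diagonal entries of $g$ equal to $\kappa$.

\begin{lemma}
For $n\ge2$ we have $\Phi_{G(r,r,n)}(z;g)=\Delta(g)\big(1+r\,\nu(g)/E^2\big)$.
\end{lemma}

\begin{proof}
For $n=2$, the sum of all reflections acts as zero except in the trivial and determinant characters. By orthogonality of characters,
\[
\Phi_W(z;g)=(q^2-1)+(q^{-2}-1)\det g+r\nu(g).
\]
This is $E^2+r\nu(g)$ for diagonal $g$ and $q^2-q^{-2}$ for the reflections, as claimed.

Let $n\ge3$. For $0\le j<r$ and $0\le k\le n-2$, put
\[
\chi_{k,j}(g)=\sum_{i\,:\,g_{ii}\ne0}g_{ii}^{\,j}\;\mathfrak h^{n-1}_k\big(|g|\text{ with the fixed point $i$ removed}\big).
\]
By \cite[Section~5.4]{CS}, the irreducible characters not vanishing at $c$ are those in the following list, where partitions stand for characters of $|g|$.
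\[
\begin{array}{l|l}
\chi&\chi(c\exp A)\\\hline
{[n]}&q^n\\
{[1^n]}&(-1)^nq^{-n}\\
{[n-k-1,2,1^{k-1}]},\quad1\le k\le n-3&(-1)^kq^{n-2-2k}\\
\chi_{k,j},\quad0\le k\le n-2,\ 1\le j<r&(-1)^kq^{n-2-2k}\kappa^j
\end{array}
\]
By Pieri's rule, the character in the third row is $\chi_{k,0}-\bigwedge^{k+1}\CC^n$, where $\CC^n$ is the permutation representation. This difference is zero for $k=0$ and $k=n-2$. We substitute it into~\eqref{eq:Phi}. The exterior powers combine with the first two rows to give $\Delta(g)$. By~\eqref{eq:hooks}, the remaining terms give
\[
\sum_{k=0}^{n-2}\sum_{j=0}^{r-1}(-1)^kq^{n-2-2k}\kappa^j\chi_{k,j}(g^{-1})=\frac{\Delta(g)}{E^2}\sum_{i\,:\,g_{ii}\neq0}\ \sum_{j=0}^{r-1}\Big(\frac\kappa{g_{ii}}\Big)^j=\frac{r\nu(g)\Delta(g)}{E^2}.\qedhere
\]
\end{proof}

This formula is invariant under conjugation by $G(r,1,n)$. Up to such conjugation, the maximal parabolic subgroups for $n\ge3$ are $\Sn_n$ and $G(r,r,n')\times\Sn_{n-n'}$ with $2\le n'<n$. A permutation matrix has no diagonal entry equal to $\kappa$. So in each case $\Phi_W$ restricts to $E\,\Phi_{W'}$, and $D=0$.

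\section{Proof of the main theorem for the exceptional groups}\label{sec:exceptional}

\subsection{The groups of rank two}

Here $W'=\langle s_H\rangle$ for a hyperplane $H$ in some orbit $\cO$. Apply $u_{\cO,j}\,\partial/\partial u_{\cO,j}$ to the identity
\[
\sum_\chi\chi(1)\chi(c\exp A)=\Phi_W(z;1)=\prod_{\cO'}\Big(\sum_iu_{\cO',i}\Big)^{n_{\cO'}}.
\]
Using~\eqref{eq:monomial} and dividing by $n_\cO$, we find
\[
\sum_\chi m_{\chi,\cO,j}\,\chi(c\exp A)=u_{\cO,j}\,\Phi_W(z;1)/a_{\cO,1}.
\]
Multiply by $\zeta^{-jb}$ and sum over $j$. The left side becomes $\Phi_W(z;s_H^b)$, while $\sum_j\zeta^{-jb}u_{\cO,j}=\Phi_{W'}(z;s_H^b)$. Hence $D=0$.

\subsection{The groups of ranks three and four}

Let $W$ be a group in Table~\ref{tab:parabolic}, and let $W'$ be a maximal parabolic subgroup. For $W=G_{29}$ we allow any proper parabolic subgroup. Let $k$ be the corank of $W'$. We show that $D$ is a polynomial in the $u_{\cO,j}$ with too many zeros for its degree.

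\step1 \emph{For each $g\in W'$, the function $D(z;g)$ is a polynomial in the $u_{\cO,j}$.}

Every irreducible factor of $W'$ is cyclic, dihedral, or one of $A_3$, $B_3$, $G(3,1,2)$, $G(4,4,3)$, $G_4$, $G_{25}$. For all these groups, the irreducible characters of the generic Hecke algebra take values in $\CC[u^{\pm1}]$; no roots of the parameters are needed. See \cite{GP} for the real groups, \cite{Ari} for the monomial groups, and \cite{Mal} or \cite[Section~2]{Mar} for $G_4$ and $G_{25}$. In particular the values $\psi_z(\delta')$, and hence $\Phi_{W'}(z;g)$, are rational functions of $u$.

Fix $\psi$. By linear independence of characters, there is an element $x\in\CC(u)\otimes\cH'$ on which $\psi_z$ is $1$ and the other irreducible characters vanish. By~\eqref{eq:bimodule}, the trace of $y\mapsto\delta yx$ on $\CC(u)\otimes\cH$ equals $\sum_\chi\langle\chi|_{W'},\psi\rangle\,\chi(c\exp A)$. So these sums are rational functions of $u$, and so is $\Phi_W(z;g)$ for $g\in W'$.

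Now $Q$ is a polynomial by Lemma~\ref{lem:lowest}(b). Thus $D(z;g)$ is both a rational function and a finite combination of monomials with non-negative exponents. It is therefore a polynomial, homogeneous of degree $n_\cO$ in the variables attached to $\cO$.

\step2 \emph{For $G_{24}$, $G_{27}$ and $G_{29}$, the polynomial $D$ is divisible by $u_0u_1$. For $G_{25}$, $G_{26}$ and $G_{32}$, it is divisible by $u_0u_1u_2$, where the $u_j$ belong to the orbit with $e_\cO=3$.}

By~\eqref{eq:monomial}, the terms of $\Phi_W$ free of $u_j$ come from the characters with $m_{\chi,\cO,j}=0$, and similarly for $\Phi_{W'}$. In the first three groups, only the trivial character (for $j=1$) or the determinant (for $j=0$) has this property. They contribute $u_0^n$ and $u_1^n\det g$ to both terms of $D$, so they cancel.

In the three Shephard groups, take $W'$ to be generated by all generators but one, and fix $j$. Let $\cH^0$ be the quotient of $\cH_z$ by the relations $\prod_{i\ne j}(\sigma-u_i)=0$, for the braid reflections $\sigma$ of the orbit with $e_\cO=3$. This is an Iwahori--Hecke algebra of type $A_3$, $B_3$ or $A_4$. As a quotient of $\cH_z$ it is semisimple, and its irreducible characters are the $\chi_z$ with $m_{\chi,\cO,j}=0$. Its standard parabolic subalgebra is the analogous quotient of $\cH'_z$. In Lemma~\ref{lem:real} for $\cH^0$, the coefficient $a_s$ of the omitted generator is $Q|_{u_j=0}$. The lemma therefore gives, for all $x\in\cH'_z$,
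\[
\sum_{\chi}\chi_z(\delta)\chi_z(x)=Q|_{u_j=0}\sum_{\psi}\psi_z(\delta')\psi_z(x),
\]
where both sums are over the characters in which no distinguished reflection of order three has the eigenvalue $\zeta^j$. By~\eqref{eq:transfer}, this says that $D$ has no term free of $u_j$.

\step3 \emph{We have $D=0$ unless $W=G_{29}$ and $W'$ has rank three.}

By Lemma~\ref{lem:lowest}(b), the quotient of $D$ by the monomial in Step~2 vanishes to order greater than $k$ at the point $z=0$, where no $u_j$ is zero. A nonzero polynomial cannot vanish to an order greater than its degree.

For $G_{26}$, the degree of $D$ in $u_0,u_1,u_2$ is $2$, so Step~2 already gives $D=0$. For $G_{25}$ and $G_{32}$, the quotient has degree $n-3\le1=k$. For $G_{24}$, $G_{27}$ and $G_{29}$, it has degree $n-2$, which is at most $k$ when $W'$ has rank at most two.

\step4 \emph{The maximal parabolic subgroups of $G_{29}$.}

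Here $k=1$, and the quotient is a binary quadratic form with a double zero at $(1,-1)$. Hence
\[
D(z;g)=\alpha(g)\,u_0u_1(u_0+u_1)^2
\]
for a class function $\alpha$ on $W'$. For constant $z$ we have $u_0=q$ and $u_1=-q^{-1}$ with $q=\ee^{z/2}$, so $D$ is an even function of $z$. On the other hand, the length of a factorization in~\eqref{eq:comb} has a prescribed parity, which gives $D(-z;g)=\det(g)D(z;g)$. Thus $\alpha(g)=0$ if $\det g=-1$.

Suppose next that $g$ lies in a proper parabolic subgroup $W''$ of $W'$. Then $\Phi_W$ and $\Phi_{W'}$ both restrict to multiples of $\Phi_{W''}$, by Step~3 and Section~\ref{sec:families} respectively. Comparing their values at $1$ and at $g$ shows that $\alpha(g)=0$.

It remains to consider elements of determinant $1$ that fix no nonzero vector in the reflection representation of $W'$. A real group of rank three has none, so $D=0$ for real $W'$. In $G(4,4,3)$, an element of determinant $1$ is diagonal or lies above a $3$-cycle, and in the second case it has a fixed vector. This leaves the conjugates of $g_0=\operatorname{diag}(i,i,-1)$ and of $g_0^{-1}$, which form two classes of size three. By Lemma~\ref{lem:lowest}(c),
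\[
\sum_{g\in W'}\Phi_W(z;g)=|W'|\,q^3(q-q^{-1}).
\]
Summing~\eqref{eq:Phi} over $W'$ leaves only the trivial character, so $\sum_g\Phi_{W'}(z;g)=|W'|q^3$. As $Q=q-q^{-1}$, we get $\sum_g\alpha(g)=0$, that is, $\alpha(g_0)+\alpha(g_0^{-1})=0$. This completes the proof of Proposition~\ref{prop:res}.

\subsection{The groups $G_{33}$ and $G_{34}$}

For these two groups, the weights of Theorem~\ref{thm:main} are no more general than those of Theorem~\ref{thm:CD}, and we only have to compare the formulas.

All reflections have order two. Two non-commuting reflections of $W_i$ lie in a parabolic subgroup of $W_i$ of type $A_2$, so they are conjugate in $W_i$. Hence $\w_i$ is constant on the reflections of each irreducible factor of $W_i$. All reflections in $W_k\setminus W_{k-1}$ lie in the factor of $W_k$ that contains $s_k$. It follows that $\w=\sum_i\w_i$ is constant on them, and Theorem~\ref{thm:CD} applies.

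Let $L_k$ be the line orthogonal to the fixed space of $W_k$ inside the fixed space of $W_{k-1}$. It lies in the span of the roots of the factor of $W_k$ containing $s_k$. So $\sum_\tau\w_i(\tau)(1-\tau)$ acts on $L_k$ by $0$ for $i<k$, and by $h_i(s_k)\w_i(s_k)$ for $i\ge k$. The eigenvalues in Theorem~\ref{thm:CD} are therefore $\Lambda_k=\sum_{i\ge k}h_i(s_k)\w_i(s_k)$, and their sum is the trace $2\sum_\tau\w(\tau)$. We conclude that
\[
\FAC_W(\w)=\frac1h\prod_{k=1}^n\big(\ee^{\Lambda_k/2}-\ee^{-\Lambda_k/2}\big),
\]
which is~\eqref{eq:main}. Theorem~\ref{thm:main} is now proved in all cases.\qed

\begin{thebibliography}{BMR98}

\bibitem[Ari95]{Ari} S.~Ariki, \emph{Representation theory of a Hecke algebra of $G(r,p,n)$}, J. Algebra 177 (1995).

\bibitem[Bes15]{Bes} D.~Bessis, \emph{Finite complex reflection arrangements are $K(\pi,1)$}, Ann. of Math. 181 (2015).

\bibitem[BM97]{BMi} M.~Brou\'e and J.~Michel, \emph{Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees}, Progr. Math. 141, Birkh\"auser, 1997.

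\bibitem[BMR98]{BMR} M.~Brou\'e, G.~Malle and R.~Rouquier, \emph{Complex reflection groups, braid groups, Hecke algebras}, J. Reine Angew. Math. 500 (1998).

\bibitem[CD20]{CD} G.~Chapuy and T.~Douvropoulos, \emph{Coxeter factorizations with generalized Jucys--Murphy weights and Matrix Tree theorems for reflection groups}, arXiv:2012.04519.

\bibitem[CS14]{CS} G.~Chapuy and C.~Stump, \emph{Counting factorizations of Coxeter elements into products of reflections}, J. Lond. Math. Soc. 90 (2014), arXiv:1211.2789.

\bibitem[dHR18]{DHR} E.~delMas, T.~Hameister and V.~Reiner, \emph{A refined count of Coxeter element reflection factorizations}, Electron. J. Combin. 25 (2018), Paper 1.28.

\bibitem[Dou18a]{Dou1} T.~Douvropoulos, \emph{On enumerating factorizations in reflection groups}, arXiv:1811.06566.

\bibitem[Dou18b]{Dou2} T.~Douvropoulos, \emph{Lyashko--Looijenga morphisms and primitive factorizations of Coxeter elements}, arXiv:1808.10395.

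\bibitem[Eti17]{Eti} P.~Etingof, \emph{Proof of the Brou\'e--Malle--Rouquier conjecture in characteristic zero (after I.~Losev and I.~Marin--G.~Pfeiffer)}, Arnold Math. J. 3 (2017).

\bibitem[GJV05]{GJV} I.~P.~Goulden, D.~M.~Jackson and R.~Vakil, \emph{Towards the geometry of double Hurwitz numbers}, Adv. Math. 198 (2005).

\bibitem[GP00]{GP} M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[Jac88]{Jac} D.~M.~Jackson, \emph{Some combinatorial problems associated with products of conjugacy classes of the symmetric group}, J. Combin. Theory Ser. A 49 (1988).

\bibitem[Lew20]{Lew} J.~B.~Lewis, \emph{A note on the Hurwitz action on reflection factorizations of Coxeter elements in complex reflection groups}, arXiv:2001.08238.

\bibitem[LR16]{LR} J.~B.~Lewis and V.~Reiner, \emph{Circuits and Hurwitz action in finite root systems}, New York J. Math. 22 (2016).

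\bibitem[LT09]{LT} G.~I.~Lehrer and D.~E.~Taylor, \emph{Unitary reflection groups}, Cambridge University Press, 2009.

\bibitem[Lus21]{Lus} G.~Lusztig, \emph{Traces on Iwahori--Hecke algebras and counting rational points}, preprint, 2021.

\bibitem[Mal99]{Mal} G.~Malle, \emph{On the rationality and fake degrees of characters of cyclotomic algebras}, J. Math. Sci. Univ. Tokyo 6 (1999).

\bibitem[Mar18]{Mar} I.~Marin, \emph{A maximal cubic quotient of the braid algebra}, arXiv:1811.04964.

\bibitem[Mic14]{Mic1} J.~Michel, \emph{``Case-free'' derivation for Weyl groups of the number of reflection factorisations of a Coxeter element}, arXiv:1408.0721.

\bibitem[Mic22]{Mic2} J.~Michel, \emph{Tower equivalence and Lusztig's truncated Fourier transform}, arXiv:2207.08462.

\bibitem[OS88]{OS} P.~Orlik and L.~Solomon, \emph{Discriminants in the invariant theory of reflection groups}, Nagoya Math. J. 109 (1988).

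\bibitem[OT92]{OT} P.~Orlik and H.~Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[RRS14]{RRS} V.~Reiner, V.~Ripoll and C.~Stump, \emph{On non-conjugate Coxeter elements in well-generated reflection groups}, arXiv:1404.5522.

\bibitem[Spr74]{Spr} T.~A.~Springer, \emph{Regular elements of finite reflection groups}, Invent. Math. 25 (1974).

\bibitem[Tsu20]{Tsu} S.~Tsuchioka, \emph{BMR freeness for icosahedral family}, Exp. Math. 29 (2020).

\end{thebibliography}

\end{document}
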